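\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\thetaep}{\widehat\theta^{\,\mathrm{ep}}}

\title{The price of adaptivity in linear regression, design by design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When covariates are chosen adaptively, the general-purpose confidence intervals for a linear model exceed their fixed-design length by a factor of order $\sqrt{d\log n}$. One specially built policy is known to force this factor. We determine how much of it a given design has to pay. We cut the sample into epochs according to the growth of the Gram determinant, and construct a convex confidence sequence that is valid under every policy. Its width is a computable modulus in which variances add within an epoch and standard deviations add across epochs. A lower bound, which allows arbitrary control variables, matches this modulus up to a universal constant. As consequences, the logarithm becomes an iterated logarithm whenever the Gram matrix grows regularly, strong consistency holds under a localized and much weaker form of the Lai--Wei condition, and an optimistic linear bandit algorithm comes within a factor $\sqrt{\log\log n}$ of the minimax regret. We also show that the realized estimation error can itself be estimated. This gives a second confidence set, again valid under every policy, whose inflation is only $\sqrt d+(d\log n)^{1/4}$ when the design happens to be non-adaptive. The fourth root cannot be improved.
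\end{abstract}

\section{Introduction}

Suppose that we observe pairs $(x_t,y_t)\in\R^d\times\R$ obeying
\begin{equation}\label{eq:model}
y_t=\ip{x_t}{\theta^*}+\epsilon_t,\qquad t=1,2,\ldots
\end{equation}
Each covariate may depend on everything seen before it. Formally, there is a filtration $(\F_t)$ such that $x_t$ is $\F_{t-1}$-measurable and $\epsilon_t$ is $\F_t$-measurable. We call the rule that generates the covariates the \emph{policy}, and the resulting sequence the \emph{design}. Throughout, we assume that
\begin{equation}\label{eq:assump}
\|\theta^*\|_2\le1\qquad\text{and}\qquad \E[e^{u\epsilon_t}\mid\F_{t-1}]\le e^{u^2/2}\quad\text{for all }u\in\R .
\end{equation}
Other known bounds on the parameter and the noise reduce to these by rescaling. Put
\[
S_n=\sum_{t\le n}x_tx_t^\top,\qquad V_n=dI+S_n,\qquad \Gamma_n=\log\det(V_n/d),
\]
and let $\widehat\theta_n=V_n^{-1}\sum_{t\le n}x_ty_t$ be the ridge estimate.

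For a fixed design, the noise in $\ip v{\widehat\theta_n}$ is of order at most $\|v\|_{V_n^{-1}}$. For an arbitrary policy, the standard guarantee \cite{LW82,APS11} is that, with probability $1-\delta$,
\begin{equation}\label{eq:aps}
|\ip v{\widehat\theta_n-\theta^*}|\le\Big(\sqrt d+\sqrt{\Gamma_n+2\log(1/\delta)}\Big)\|v\|_{V_n^{-1}}\quad\text{for all $v$ and $n$}.
\end{equation}
For bounded covariates, $\Gamma_n$ is typically of order $d\log n$. The factor $\sqrt{\Gamma_n}$ is often called the price of adaptivity.

Khamaru, Deshpande, Lattimore, Mackey and Wainwright \cite{KDLMW} asked whether this price is necessary. Their online debiasing method gives asymptotically exact intervals, inflated by $\sqrt{\log n\log\log n}$. They also prove two kinds of lower bound. The first holds for every policy and contains no logarithm. The second, based on a construction of Lattimore \cite{Lat23}, contains the full factor $\sqrt{d\log n}$, but it concerns one policy. On any other design, therefore, the upper and lower bounds are a logarithm apart. This leaves two questions. Which designs have to pay the price, and how much of it? And can an interval that is valid for every policy avoid paying when the policy makes no use of the noise?

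\subsection*{Contributions}

We answer both questions, with non-asymptotic bounds and universal constants.

Theorem~\ref{thm:path} gives a confidence sequence whose width in direction $v$ is at most $13\,\omega_n(v)$, where $\omega_n$ is a norm computed from the realized design. Its message is that the price depends on how \emph{slowly} the information about $\ip v{\theta^*}$ arrived, on a clock given by $\Gamma_t$. If a constant fraction arrived while $\Gamma_t$ advanced by $O(d)$, then $d\log n$ is replaced by $d\log\log n$. The same replacement holds on average for \emph{every} design: the squared widths at the design points sum to $d^2\log n\log\log n$, where \eqref{eq:aps} gives $d^2\log^2n$.

Theorem~\ref{thm:lower}(a) shows that, under adaptive sampling, information from different stages of this clock cannot be pooled. An experiment with many equally informative stages may be no more useful than one of its stages. As a result, $\omega_n$ is the optimal rate design by design, in the sense made precise in Corollary~\ref{cor:instance}.

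Theorem~\ref{thm:loss} constructs an estimator whose realized squared error can be estimated to within $O(d+\sqrt{d\log n})$, under any policy. The resulting ellipsoid is always valid, and its squared radius is $O(d+\sqrt{d\log n})$ on non-adaptive designs. Theorem~\ref{thm:lower}(b) shows that this is optimal. For fixed $d$ there are thus three worst-case prices. An interval is inflated by a factor of order $1$ if the design is known to be fixed, by $(\log n)^{1/4}$ if it is fixed but this may not be assumed, and by $(\log n)^{1/2}$ if it is adaptive.

\subsection*{Related work}

Online debiasing was introduced in \cite{DMST18} and developed in \cite{KDLMW,YKZ23}. Lin et al.\ \cite{LYGKZ23} ask for guarantees that depend on the degree of adaptivity, and obtain them when most coordinates are i.i.d. Another line of work recovers classical inference from stability of the design \cite{LW82,FTW25,SZKGKB26}. Iterated-logarithm bounds are known for multi-armed bandits \cite{JMNB14}, for finite action sets \cite{LS17}, and for Gram matrices with bounded condition number \cite{WWR23}. Those bounds use structure that we do not assume, and neither they nor Theorem~\ref{thm:path} contain the other.

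We borrow several ideas. The probabilistic input to Theorem~\ref{thm:path} is the self-normalized inequality of \cite{APS11}, where determinant-based epochs are also used, in order to save computation. The norm $\omega_n$ is a modulus of continuity in the sense of Donoho \cite{Don94}. Confidence sets built from online predictions appear in \cite{APS12,EMK23,FRKP23}. Confidence balls built from an estimate of the loss, and the fourth roots that come with them, are familiar in nonparametric statistics \cite{Li89,RvdV06}. Our use of mutual information follows Russo and Zou \cite{RZ16}. The policy in Theorem~\ref{thm:lower}(a) is that of \cite{Lat23,KDLMW}, extended to arbitrary controls and analyzed stage by stage. To our knowledge, Theorems~\ref{thm:path} and~\ref{thm:loss} and the lower bound in Theorem~\ref{thm:lower}(b) are new.

\subsection*{Notation}

We write $[n]=\{1,\ldots,n\}$ and $\|u\|_A^2=u^\top Au$. An unsubscripted norm is the Euclidean or operator norm. The first standard basis vector is $e_1$. For an interval of times $W=(s,t]$, we set $S(W)=S_t-S_s$ and $\Gamma(W)=\Gamma_t-\Gamma_s$. The letter $C$ denotes universal constants, and $\delta\in(0,1/2]$ is a fixed error probability.

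\section{From least squares to epochs}

\subsection{Where the logarithm comes from}

We begin with an informal explanation. Cut the sample into consecutive blocks, so that the least squares error in direction $v$ is a sum of one noise term per block. The weights in these terms depend on the final Gram matrix, and hence on the future. Over a block in which the Gram matrix changes only moderately, the policy has little freedom, and the term has roughly its usual size. However, the policy can steer later covariates so that the terms all have the same sign. Their standard deviations then add up, in place of their variances.

This suggests testing the fit of a candidate parameter on each block separately. The obstacle is that the Gram matrix of a single block can be nearly singular, so it needs a regularizer. A fixed regularizer brings back $\log n$. The Gram matrix of the past is too strong, because it imports the error accumulated in the past. We use the past Gram matrix shrunk by a power of the number of blocks. This costs only the logarithm of that number.

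\subsection{The epoch confidence set}

Set $\tau_0=0$, and for $k\ge1$ define
\[
\ell_k=d\log(k+1)+\log(1/\delta),\qquad
\tau_k=\inf\{t>\tau_{k-1}:\ \Gamma_t-\Gamma_{\tau_{k-1}}\ge\ell_k\}.
\]
The $k$th \emph{epoch} is the interval $(\tau_{k-1},\tau_k]$. At time $n$, let $K$ be the index of the current epoch and write $\ell=\ell_K$. We will often use the facts
\begin{equation}\label{eq:count}
\sum_{k<K}\ell_k\le\Gamma_n,\qquad d\le\tfrac32\ell_1,\qquad \ell\le d\log(2+2\Gamma_n/d)+\log(1/\delta).
\end{equation}
If $\|x_t\|\le1$ for all $t$, then $\Gamma_n\le d\log(1+n/d^2)$, so that $\ell=O(d\log\log n+\log(1/\delta))$.

Let $X_k$ and $Y_k$ be the design matrix and response vector of epoch $k$, with the current epoch truncated at time $n$. Define
\[
G_k=X_k^\top X_k+(k+1)^{-4}\,V_{\tau_{k-1}},\qquad
R_k(\theta)=\big\|X_k^\top(Y_k-X_k\theta)\big\|_{G_k^{-1}} .
\]
The \emph{epoch confidence set} and the \emph{epoch estimator} are
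\begin{equation}\label{eq:set}
\C_n=\big\{\theta:\ \|\theta\|\le1,\ R_k(\theta)\le6\sqrt{\ell_k}\text{ for all }k\le K\big\},\qquad
\thetaep_n\in\arg\min_{\|\theta\|\le1}\,\max_{k\le K}\frac{R_k(\theta)}{\sqrt{\ell_k}} .
\end{equation}
The estimator belongs to $\C_n$ whenever this set is non-empty. Both it and the projections of $\C_n$ are computed by second-order cone programs, and neither requires knowledge of the policy.

The size of $\C_n$ will be described by
\begin{equation}\label{eq:omega}
\K_n=\big\{\Delta:\ \|\Delta\|\le1,\ \|X_k\Delta\|^2\le\ell_k\text{ for all }k\le K\big\},\qquad
\omega_n(v)=\max_{\Delta\in\K_n}\ip v\Delta .
\end{equation}
The sets $\K_n$ decrease with $n$. We take $\C_0$ and $\K_0$ to be the unit ball. By convex duality,
\[
\omega_n(v)=\min_{w_1,\ldots,w_K}\Big\{\Big\|v-\sum_kX_k^\top w_k\Big\|+\sum_k\sqrt{\ell_k}\,\|w_k\|\Big\}.
\]
This is the best bias-plus-noise bound for a linear estimator with weights $(w_k)$, when standard deviations are added across epochs.

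\section{Main results}

\subsection{A guarantee for every design}

Our first result places no condition on the covariates.

\begin{theorem}\label{thm:path}
Under the conditions \eqref{eq:model} and \eqref{eq:assump}, the following hold for every policy.
\begin{enumerate}
\item[(a)] With probability at least $1-\delta$, we have $\theta^*\in\C_n$ for all $n$.
\item[(b)] Any $\theta,\theta'\in\C_n$ satisfy $\theta-\theta'\in13\,\K_n$. Hence the interval $\{\ip v\theta:\theta\in\C_n\}$ has length at most $13\,\omega_n(v)$.
\item[(c)] For every interval $W\subseteq[n]$ and every $\Delta\in\K_n$, we have $\Delta^\top S(W)\Delta\le\Gamma(W)+2\ell$. Consequently,
\begin{equation}\label{eq:window}
\omega_n(v)\le\min_{W}\ \sqrt{\Gamma(W)+4\ell}\ \|v\|_{(dI+S(W))^{-1}} .
\end{equation}
\item[(d)] $\displaystyle\sum_{t=1}^n\min\{1,\omega_{t-1}(x_t)^2\}\le4\ell\,(2\Gamma_n+\ell)$.
\end{enumerate}
\end{theorem}

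\noindent The proof is in Section~\ref{sec:proof1}. Parts (b)--(d) are deterministic.

The choice $W=[n]$ in \eqref{eq:window} recovers \eqref{eq:aps} up to a constant factor, because $\ell\le2\Gamma_n$ once the first epoch has ended. But any other interval may be used, and it may be selected after seeing the data. Only the growth of the determinant \emph{during that interval} is charged. Part (d) shows that such savings are the rule: the corresponding sum for the widths in \eqref{eq:aps} can be of order $\Gamma_n^2$.

There is also a closed-form bound for the ridge estimate. On the event in part (a), for all $v$ and $n$,
\begin{equation}\label{eq:ridge}
|\ip v{\widehat\theta_n-\theta^*}|\le6\sqrt\ell\,\Big(\|v\|_{V_n^{-1}}+\sum_{k\le K}\|X_kV_n^{-1}v\|\Big).
\end{equation}

\subsection{Estimating the realized error}

The width $\omega_n$ depends only on the design, so it must allow for the worst policy that could have produced that design. We now use the responses to measure how much harm the policy has actually done. Fix $n$, let $\widehat y_t=\ip{x_t}{\widehat\theta_{t-1}}$ be the one-step ridge prediction, and define
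\[
\bar\theta_n=V_n^{-1}\sum_{t\le n}x_t\,\frac{y_t+\widehat y_t}2,\qquad
E_n=\|\bar\theta_n-\theta^*\|_{V_n}^2,\qquad
\widehat E_n=\|\bar\theta_n\|_{V_n}^2-\sum_{t\le n}y_t\widehat y_t .
\]
The statistic $\widehat E_n$ is an estimate of the unobserved loss $E_n$. Put
\[
\bar U=4d+4d\log(1+n/d^2)+16\log(3/\delta),\qquad \zeta=\sqrt{2\bar U\log(3/\delta)},\qquad r_n^2=(\widehat E_n+d+\zeta)_+ .
\]

\begin{theorem}\label{thm:loss}
Assume \eqref{eq:model} and \eqref{eq:assump}, and suppose that $\|x_t\|\le1$ for all $t$.
\begin{enumerate}
\item[(a)] For every policy, with probability at least $1-\delta$,
\[
E_n\ \le\ r_n^2\ \le\ E_n+d+2\zeta .
\]
In particular, $\mathcal B_n=\{\theta:\|\theta-\bar\theta_n\|_{V_n}\le r_n\}$ is a confidence set of level $1-\delta$.
\item[(b)] Let $I(X;\epsilon)$ be the mutual information between $(x_t)_{t\le n}$ and $(\epsilon_t)_{t\le n}$. Then
\[
\E[E_n]\le20d+32\,I(X;\epsilon).
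\]
If the design is independent of the noise, then $E_n\le20d+32\log(1/\delta)$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof2}.

On every non-adaptive design, with $n\ge2$, the theorem gives
\begin{equation}\label{eq:fourth}
r_n^2\le C\Big(d+\sqrt{d\log n\,\log(1/\delta)}+\log(1/\delta)\Big)
\end{equation}
with probability at least $1-2\delta$. When $d\ge\log n$, this is the classical fixed-design radius up to a constant factor. In that range, validity under all policies costs nothing in rate unless the policy really uses the noise. Part (b) also covers limited feedback: if the design can take at most $M$ values, then $I(X;\epsilon)\le\log M$. The convex set $\C_n\cap\mathcal B_n$ has level $1-2\delta$ and inherits the size guarantees of both theorems.

\subsection{Minimax lower bounds}

For the lower bounds, let $d\ge2$, let the noise be i.i.d.\ standard normal, and take the target to be $\theta_1^*$. By rotation, this covers any direction. Write $x_t=(a_t,z_t)$, with a scalar \emph{treatment} $a_t$ and \emph{controls} $z_t\in\R^{d-1}$. The controls are an arbitrary fixed sequence, and only the treatment is chosen adaptively. For an interval $W$, let
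\[
J(W)=\min_{\beta}\sum_{t\in W}(a_t-\ip{z_t}\beta)^2 .
\]
This is the usual information about $\theta_1^*$ in the observations indexed by $W$. In particular, the nominal standard error of least squares is $J([n])^{-1/2}$. Let $\Gamma^z(W)$ be the increase of $\log\det(dI+\sum_{s\le t}z_sz_s^\top)$ over $W$. Since $\Delta^\top S(W)\Delta\ge\Delta_1^2J(W)$, Theorem~\ref{thm:path}(c) gives
\begin{equation}\label{eq:upperJ}
\omega_n(e_1)^2\le\frac{\Gamma(W)+2\ell}{J(W)}\qquad\text{for every interval }W\subseteq[n].
\end{equation}

\begin{theorem}\label{thm:lower}
There is a universal constant $C_0$ for which the following hold.
\begin{enumerate}
\item[(a)] Suppose that $\|z_t\|\le1$. Suppose also that $[n]$ is split into consecutive stages $W_1,\ldots,W_N$ with $L\le\Gamma^z(W_j)\le3L$, where $L\ge C_0(d+\log N)$. Given $J\ge L$, let $\mathcal A$ be the event that
\[
J(W_j)\ge J\ \text{ for all }j\ge1\qquad\text{and}\qquad\Gamma(W_j)\le4L\ \text{ for all }j\ge2 .
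\]
Then there is a policy such that every estimator $\widehat\psi$, even one that knows the policy, satisfies
\[
\sup_{\|\theta^*\|\le1}\P\Big(\mathcal A\ \text{ and }\ |\widehat\psi-\theta_1^*|\ge\tfrac14\sqrt{L/J}\Big)\ge0.49 .
\]
\item[(b)] Suppose that $\|z_t\|\le1/2$ and $L:=\Gamma^z([n])\ge C_0d$. Let $\mathcal I$ be an interval that covers $\theta_1^*$ with probability at least $1-\delta$, for all $\|\theta^*\|\le1$ and all policies with $|a_t|\le1/2$. Then there are a \emph{deterministic} design with $|a_t|\le1/2$ and a parameter in the unit ball under which
\[
\P\Big(|\mathcal I|\ge\tfrac1{15}\,L^{1/4}\,J([n])^{-1/2}\Big)\ge0.98-2\delta .
\]
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof3}.

\subsubsection*{Comments on part (a)}

Any sequence of bounded controls with $\Gamma^z([n])\ge L$ can be split into such stages. On $\mathcal A$, the nominal standard error is at most $(NJ)^{-1/2}$, yet the attainable error is no smaller than $\frac14\sqrt{L/J}$. By \eqref{eq:upperJ}, when $L\ge\ell$ this error is already attained, up to a constant, from any \emph{one} of the stages $W_2,\ldots,W_N$.

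More generally, suppose we know only that each stage $j\ge2$ has $\Gamma(W_j)\le4L$ and carries information at least $J_j$, where $\max_jJ_j\ge L\ge\ell$. The theorem, applied with $J=\max_jJ_j$, shows that the minimax error is of order
\[
\sqrt{L/\max_jJ_j}\,,\qquad\text{whereas a fixed design gives at most}\qquad \sqrt{1/\textstyle\sum_jJ_j}\, .
\]
The next corollary compares the lower bound with the modulus of a prescribed design.

\begin{corollary}\label{cor:instance}
Take any design whose controls are split into stages as in Theorem~\ref{thm:lower}(a), with $L\ge\ell$ and $\Gamma(W_j)\le4L$ for all $j$. Let $\omega=\omega_n(e_1)$ be its modulus, so that Theorem~\ref{thm:path} gives an interval of length at most $13\omega$. Then there is a policy with the same controls such that, for every estimator and some $\|\theta^*\|\le1$, the following occur together with probability at least $0.49$:
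\begin{enumerate}
\item[(i)] in every stage, the realized information $J(W_j)$ is at least that of the given design;
\item[(ii)] $\Gamma(W_j)\le4L$ for all $j\ge2$;
\item[(iii)] the estimator errs by at least $\omega/10$.
\end{enumerate}
\end{corollary}

\subsubsection*{Comments on part (b)}

Let the controls cycle through the vectors of the standard basis, each scaled by $1/2$, and take $n\ge Cd^3$. Then $L$ is of order $d\log n$, so an inflation of order $(d\log n)^{1/4}$ is unavoidable even on fixed designs. The proof shows more precisely that $|\mathcal I|\ge1/2$ while $J([n])\ge\sqrt L/50$. Since $\|e_1\|_{V_n^{-1}}^{-2}\ge d+J([n])$, every valid ellipsoid in the $V_n$-norm then has squared radius at least of order $d+\sqrt{d\log n}$. Thus \eqref{eq:fourth} is sharp in both $d$ and $n$.

\section{Applications}

\subsection{Designs with regular growth}

Classical inference requires the Gram matrix to be close to a non-random matrix. The next result only compares it with its own past.

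\begin{corollary}\label{cor:regular}
Let $c\in(0,1)$. Whenever some time $m<n$ satisfies $cV_n\preceq V_m\preceq(1-c)V_n$, the projection of $\C_n$ in any direction $v$ has length at most
\[
13\,c^{-1/2}\sqrt{d\log(1/c)+4\ell}\ \|v\|_{V_n^{-1}} .
\]
\end{corollary}

For example, suppose that $V_t$ is within a constant factor of $A^\top\operatorname{diag}(t^{\gamma_1},\ldots,t^{\gamma_d})A$, with fixed positive exponents. The matrix $A$ may depend on the whole data set. Then the hypothesis holds with $m$ a small multiple of $n$, and for bounded covariates the inflation is $O(\sqrt{d\log\log n})$. If the exponents differ, the condition number can be polynomial in $n$, and the bounds of \cite{APS11,WWR23} are then of order $\sqrt{\log n}$. An iterated logarithm is needed already for $d=1$, by optional stopping.

\subsection{Strong consistency}

Lai and Wei \cite{LW82} proved that least squares is strongly consistent when $\lambda_{\min}(S_n)\to\infty$ and $\log\lambda_{\max}(S_n)=o(\lambda_{\min}(S_n))$. They also showed that least squares can fail at the boundary of this condition. For the epoch estimator, it is enough that the condition hold on some sequence of intervals.

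\begin{corollary}\label{cor:consistent}
Fix $d$ and $\delta$. Almost surely, $\thetaep_n\to\theta^*$ on the event that there are intervals $W_j=(s_j,t_j]$ with
\[
\frac{\Gamma(W_j)+\log(2+\Gamma_{t_j})}{\lambda_{\min}(S(W_j))}\longrightarrow0 .
\]
\end{corollary}

The choice $s_j=0$ gives the Lai--Wei condition along a subsequence. With short intervals, the corollary covers designs in which $\lambda_{\min}(S_n)$ is only of order $(\log\log\lambda_{\max}(S_n))^2$. The intervals may be random and unknown, and nothing is assumed about the design between them.

\subsection{Optimism in linear bandits}

In round $t$, a learner is shown a compact subset $\mathcal D_t$ of the unit ball, which may depend on the past. It selects $x_t\in\mathcal D_t$ and receives the reward \eqref{eq:model}. Consider the optimistic rule that maximizes $\ip x\theta$ over $x\in\mathcal D_t$ and $\theta\in\C_{t-1}$, with an arbitrary choice if $\C_{t-1}$ is empty.

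\begin{corollary}\label{cor:regret}
With probability at least $1-\delta$, for all $n$,
\[
\sum_{t\le n}\max_{x\in\mathcal D_t}\ip{x-x_t}{\theta^*}\le26\sqrt{n\ell\,(2\Gamma_n+\ell)} .
\]
For fixed $\delta$, the right-hand side is $O\big(d\sqrt{n\log n\,\log\log n}\big)$.
\end{corollary}

The same rule with the ellipsoid \eqref{eq:aps} has the guarantee $O(d\sqrt n\log n)$ \cite{APS11}, while the minimax lower bound is of order $d\sqrt{n\log n}$ \cite{LWZ19}. This gap had been closed, exactly or up to iterated logarithms, by a layered elimination scheme for action sets fixed in advance \cite{LWCZ21} and by a randomized reduction to online regression \cite{FGMZ20}. For the usual optimistic algorithm, the rate $d\sqrt{n\log n}$ was recently obtained, up to iterated logarithms, on a fixed smooth and strongly convex action set \cite{BAJC26}. Corollary~\ref{cor:regret} shows that plain optimism, with a better confidence set, suffices for arbitrary adaptive action sets.

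\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:path}}\label{sec:proof1}

We use Theorem 1 of \cite{APS11}. It states that, for a fixed matrix $A\succ0$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\begin{equation}\label{eq:selfnorm}
\Big\|\sum_{s\le t}x_s\epsilon_s\Big\|^2_{(A+S_t)^{-1}}\le\log\frac{\det(A+S_t)}{\det A}+2\log\frac1\alpha\qquad\text{for all }t .
\end{equation}
Part (a) is the case $b=1$ of the following lemma.

\begin{lemma}\label{lem:noise}
For any $b\ge1$, with probability at least $1-\delta^b$, we have $R_k(\theta^*)\le6\sqrt{b\ell_k}$ at all times $n$ and for all $k\le K$.
\end{lemma}

\begin{proof}
Let $\alpha_k=\delta^b/(2(k+1)^2)$. Then
\[
2\log(1/\alpha_k)\le6\log(k+1)+2b\log(1/\delta)\le6b\ell_k .
\]
On $\{\tau_{k-1}<\infty\}$, condition on $\F_{\tau_{k-1}}$. Apply \eqref{eq:selfnorm} to the observations after $\tau_{k-1}$, with $A=(k+1)^{-4}V_{\tau_{k-1}}$ and $\alpha=\alpha_k$. At any time $n$ with $\tau_{k-1}<n<\tau_k$, we have $G_k\preceq V_n$, and so
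\[
\log\frac{\det G_k}{\det A}\le4d\log(k+1)+\Gamma_n-\Gamma_{\tau_{k-1}}\le5\ell_k .
\]
Outside an event of probability $\alpha_k$, it follows that $R_k(\theta^*)^2\le11b\ell_k$ at all these times.

It remains to add the last observation of the epoch. The event $\{\tau_k=t\}$ lies in $\F_{t-1}$. Hence, outside an event of probability $2\alpha_k$, either $\tau_k=\infty$ or $\epsilon_{\tau_k}^2\le2\log(1/\alpha_k)\le6b\ell_k$. For any $G\succ0$ and vectors $u,x$,
\[
\|u+x\epsilon\|_{(G+xx^\top)^{-1}}\le\|u\|_{G^{-1}}+|\epsilon| .
\]
Therefore $R_k(\theta^*)\le(\sqrt{11}+\sqrt6)\sqrt{b\ell_k}\le6\sqrt{b\ell_k}$ for $n\ge\tau_k$. The total failure probability is at most $3\sum_{k\ge1}\alpha_k<\delta^b$.
\end{proof}

Part (b) follows from the triangle inequality and the next lemma, applied to $\Delta=\theta-\theta'$.

\begin{lemma}\label{lem:det}
Suppose that $\|\Delta\|\le2$ and $\|X_k^\top X_k\Delta\|_{G_k^{-1}}\le12\sqrt{\ell_k}$ for all $k\le K$. Then $\Delta\in13\,\K_n$.
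\end{lemma}

\begin{proof}
Let $q_k=\|X_k\Delta\|^2$. By the Cauchy--Schwarz inequality,
\[
q_k\le12\sqrt{\ell_k}\,\|\Delta\|_{G_k}\le72\ell_k+\tfrac12\|\Delta\|_{G_k}^2 .
\]
Substituting the definition of $G_k$ and rearranging gives
\[
q_k\le144\,\ell_k+(k+1)^{-4}\Big(d\|\Delta\|^2+\sum_{j<k}q_j\Big).
\]
We show by induction that $q_k\le169\ell_k$. If this holds for all $j<k$, then the expression in parentheses is at most $4d+169(k-1)\ell_k\le169k\ell_k$. Since $k/(k+1)^4\le1/16$, we obtain $q_k\le(144+169/16)\ell_k\le169\ell_k$.
\end{proof}

\subsubsection*{Proof of part (c)}

Consider the epochs that meet $W$. Apart from the first and the last, each is complete and contained in $W$, so the sum of their $\ell_k$ is at most $\Gamma(W)$. The first and last contribute at most $\ell$ each. Thus $\Delta^\top S(W)\Delta\le\Gamma(W)+2\ell$. Adding $d\|\Delta\|^2\le2\ell$ and applying the Cauchy--Schwarz inequality gives \eqref{eq:window}.

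\subsubsection*{Proof of part (d)}

Fix an epoch $k$, and for $t\ge\tau_{k-1}$ set $A_t=(k+1)^{-1}V_{\tau_{k-1}}+S_t-S_{\tau_{k-1}}$. Let $t$ lie in epoch $k$ and let $\Delta\in\K_{t-1}$. Then
\[
\|\Delta\|^2_{V_{\tau_{k-1}}}\le d+(k-1)\ell_k\le(k+1)\ell_k,
\]
so that $\|\Delta\|_{A_{t-1}}^2\le2\ell_k$. Using $2\ell_k\ge1$ and $\min\{1,u\}\le2\log(1+u)$, we find that
\[
\min\{1,\omega_{t-1}(x_t)^2\}\le2\ell_k\min\big\{1,\|x_t\|^2_{A_{t-1}^{-1}}\big\}\le4\ell\,\log\frac{\det A_t}{\det A_{t-1}} .
\]
The logarithms telescope over the epoch. Because $A_t\preceq V_t$, their sum is at most
\[
d\log(k+1)+\Gamma_{\tau_k\wedge n}-\Gamma_{\tau_{k-1}} .
\]
By \eqref{eq:count}, the sum of these quantities over $k\le K$ is at most $\sum_{k\le K}\ell_k+\Gamma_n\le2\Gamma_n+\ell$. This completes the proof.

\subsubsection*{Proof of claim \eqref{eq:ridge}}

Let $u=V_n^{-1}v$. Then
\[
\ip v{\widehat\theta_n-\theta^*}=\sum_k\ip u{X_k^\top(Y_k-X_k\theta^*)}-d\ip u{\theta^*} .
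\]
The $k$th summand is at most $6\sqrt\ell\,\|u\|_{G_k}\le6\sqrt\ell\,(\|X_ku\|+(k+1)^{-2}\|u\|_{V_n})$ in absolute value. The last term is at most $\sqrt d\,\|u\|_{V_n}$. The claim follows because $6\sum_{k\ge1}(k+1)^{-2}+\sqrt{3/2}<6$.

\subsection{Proof of Theorem~\ref{thm:loss}}\label{sec:proof2}

Let $h_t=\|x_t\|^2_{V_{t-1}^{-1}}$, so that $h_t\le1$ and $\sum_{t\le n}\log(1+h_t)=\Gamma_n$. We use the identity of recursive least squares (see, for example, \cite{ZK13}). It holds for all real responses, and reads
\begin{equation}\label{eq:rls}
\sum_{t\le n}\frac{(y_t-\widehat y_t)^2}{1+h_t}=\min_\theta\Big\{d\|\theta\|^2+\sum_{t\le n}(y_t-\ip{x_t}\theta)^2\Big\}.
\end{equation}

\subsubsection*{Proof of part (a)}

Let $g_t=\widehat y_t-\ip{x_t}{\theta^*}$, which is $\F_{t-1}$-measurable. Expanding the square in $E_n$ gives
\begin{equation}\label{eq:lossid}
E_n=\widehat E_n+d\|\theta^*\|^2+\sum_{t\le n}g_t\epsilon_t .
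\end{equation}
It therefore suffices to prove that $|\sum_tg_t\epsilon_t|\le\zeta$ with probability at least $1-\delta$.

We first bound $U=\sum_tg_t^2$. Set
\[
U'=\sum_t\frac{g_t^2}{1+h_t},\qquad Q_t=\frac{h_t\epsilon_t^2+2g_t\epsilon_t}{1+h_t} .
\]
Taking $\theta=\theta^*$ in \eqref{eq:rls} and using $y_t-\widehat y_t=\epsilon_t-g_t$, we obtain $U'\le d+\sum_tQ_t$. For a standard normal variable $\xi$, we have $e^{a\epsilon^2/2}=\E_\xi e^{\sqrt a\xi\epsilon}$. Hence \eqref{eq:assump} implies, for $0\le a<1$ and $b\in\R$,
\[
\E\big[e^{a\epsilon_t^2/2+b\epsilon_t}\mid\F_{t-1}\big]\le(1-a)^{-1/2}\exp\Big(\frac{b^2}{2(1-a)}\Big).
\]
Apply this with $a=h_t/(2(1+h_t))$ and $b=g_t/(2(1+h_t))$. Since $2\sqrt{1+h_t}\le2+h_t$, we get
\[
\E\big[e^{Q_t/4}\mid\F_{t-1}\big]\le(1+h_t)^{1/4}\exp\Big(\frac{g_t^2}{8(1+h_t)}\Big).
\]
By Markov's inequality for the resulting supermartingale, with probability at least $1-\delta/3$,
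\[
\sum_tQ_t\le\tfrac12U'+\Gamma_n+4\log(3/\delta) .
\]
On this event, $U\le2U'\le4(d+\Gamma_n+4\log(3/\delta))\le\bar U$.

Next, $\exp(u\sum_tg_t\epsilon_t-u^2U/2)$ has expectation at most one for every real $u$. The choices $u=\pm\zeta/\bar U$ give
\[
\P\Big(\Big|\sum_tg_t\epsilon_t\Big|>\zeta,\ U\le\bar U\Big)\le2e^{-\zeta^2/(2\bar U)}=2\delta/3 .
\]
A union bound completes the proof of part (a).

\subsubsection*{Proof of part (b)}

Let $X$ be the $n\times d$ design matrix. The predictions are linear in the responses, so $y-\widehat y=My$ for an $n\times n$ matrix $M$ that depends only on $X$. Identity \eqref{eq:rls} with $\theta=0$ shows that $\|M\|\le\sqrt2$. Applied to the responses $X\theta^*$, it shows that $\|MX\theta^*\|^2\le2d$. Since $(y+\widehat y)/2=(I-M/2)y$,
\[
V_n^{1/2}(\bar\theta_n-\theta^*)=T\epsilon-V_n^{-1/2}\Big(\tfrac12X^\top MX\theta^*+d\theta^*\Big),\qquad T=V_n^{-1/2}X^\top(I-M/2).
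\]
We have $\|V_n^{-1/2}X^\top\|\le1$. Hence $\|T\|\le2$, and the second term has norm at most $2\sqrt d$. It follows that
\[
E_n\le2\|T\epsilon\|^2+8d .
\]

Condition \eqref{eq:assump} gives $\E e^{\ip u\epsilon}\le e^{\|u\|^2/2}$ for each fixed $u\in\R^n$. Thus, if $T$ is independent of $\epsilon$, and $\xi$ is an independent standard normal vector in $\R^d$,
\[
\E e^{\|T\epsilon\|^2/16}=\E e^{\ip\xi{T\epsilon}/\sqrt8}\le\E e^{\|\xi\|^2/4}=2^{d/2}.
\]
Markov's inequality now yields the claim for independent designs. For a general policy, the same bound holds under the product of the marginal laws of $X$ and $\epsilon$. The Donsker--Varadhan inequality $\E_Pf\le\KL(P\|P')+\log\E_{P'}e^f$ then gives
\[
\E\|T\epsilon\|^2\le16\,I(X;\epsilon)+8d\log2 ,
\]
which proves the remaining claim.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof3}

Both parts rest on an auxiliary Bayesian regression on the controls. Let
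\[
H_t=2500\,d\,I+\sum_{s\le t}z_sz_s^\top,\qquad h_t=\|z_t\|^2_{H_{t-1}^{-1}} .
\]
Draw $\eta\sim N(0,H_0^{-1})$ and independent standard normal variables $\xi_t$. Define
\[
\widetilde y_t=\ip{z_t}\eta+\xi_t,\qquad \mu_t=\E[\eta\mid\widetilde y_1,\ldots,\widetilde y_t],\qquad f_t=\ip{z_t}{\eta-\mu_{t-1}} .
\]
By Gaussian conditioning, $\E f_t^2=h_t$, the innovations $f_t+\xi_t$ are independent $N(0,1+h_t)$ variables, and
\begin{equation}\label{eq:kalman}
\mu_0=0,\qquad \mu_t=\mu_{t-1}+H_t^{-1}z_t(f_t+\xi_t).
\end{equation}

\begin{lemma}\label{lem:aux}
Suppose that $\|z_t\|\le1$ for all $t$.
\begin{enumerate}
\item[(i)] $\sum_th_t^2\le1/1250$.
\item[(ii)] With probability at least $0.998$, the vectors $\eta,\mu_1,\ldots,\mu_n$ all have norm at most $1/2$.
\item[(iii)] Let $u\ge1$, and let $W$ be an interval with $g:=\Gamma^z(W)\ge C(d+u)$. Then $\sum_{t\in W}h_t\le2g$. Moreover, with probability at least $1-4e^{-u}$,
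\[
\frac g2\le\min_\beta\sum_{t\in W}(f_t-\ip{z_t}\beta)^2\le\sum_{t\in W}f_t^2\le2g .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Sherman--Morrison formula and the Cauchy--Schwarz inequality,
\[
\tr H_{t-1}^{-1}-\tr H_t^{-1}=\frac{\|H_{t-1}^{-1}z_t\|^2}{1+h_t}\ge\frac{h_t^2}2 .
\]
Sum over $t$ and use $\tr H_0^{-1}\le1/2500$.

(ii) The sequence $\mu_1,\ldots,\mu_n,\eta$ is a martingale with $\E\|\eta\|^2\le1/2500$. The claim follows from Doob's inequality.

(iii) Replacing the ridge $d$ by $2500d$ increases the log-determinant by an amount in $[0,8d]$. Hence $|\sum_{t\in W}\log(1+h_t)-g|\le8d$. Since $h_t\le1/2500$, it follows that $0.9g\le\sum_{t\in W}h_t\le1.1g$ when $C$ is large.

The vector $f=(f_t)_{t\in W}$ is centered Gaussian. It is the vector of innovations minus the vector $(\xi_t)_{t\in W}$, so its covariance has operator norm at most $(\sqrt2+1)^2\le6$. The minimum in (iii) equals $\|(I-\Pi)f\|^2$, where $\Pi$ is a fixed orthogonal projection of rank less than $d$. Consequently,
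\[
0.9g-6d\le\E\|(I-\Pi)f\|^2\le\E\|f\|^2\le1.1g .
\]
Let $w$ be any centered Gaussian vector whose covariance has norm at most $6$. The Gaussian concentration and Poincar\'e inequalities show that, with probability at least $1-2e^{-u}$,
\[
\Big|\,\|w\|-\sqrt{\E\|w\|^2}\,\Big|\le\sqrt6+\sqrt{12u} .
\]
Apply this to $f$ and to $(I-\Pi)f$, and take $C$ large.
\end{proof}

We will also use Pinsker's inequality and the bound
\begin{equation}\label{eq:kl}
\KL\big(N(m,1+s)\,\|\,N(0,1)\big)\le m^2/2+s^2/4,\qquad s\ge0 .
\end{equation}

\subsubsection*{Proof of part (a)}

Let $\psi=\frac12\sqrt{L/J}\le\frac12$. The policy starts from $\mu_0=0$ and sets
\[
a_t=-\ip{z_t}{\mu_{t-1}}/\psi,\qquad \mu_t=\mu_{t-1}+H_t^{-1}z_ty_t .
\]
Let $P_0$ be the law of the data under $\theta^*=0$. Let $P_1$ be the law under $\theta^*=(\psi,\eta)$ with $\eta\sim N(0,H_0^{-1})$. Under $P_1$, we have $y_t=\ip{z_t}{\eta-\mu_{t-1}}+\epsilon_t$. By induction, the recursion used by the policy therefore coincides with \eqref{eq:kalman}, with $\xi_t=\epsilon_t$.

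It follows that the responses are independent $N(0,1+h_t)$ variables under $P_1$. Under $P_0$, they are independent standard normal variables. The design is the same function of the responses in both cases. By \eqref{eq:kl} and Lemma~\ref{lem:aux}(i), we have $\KL(P_1\|P_0)\le1/5000$. The total variation distance is therefore at most $0.01$.

We next show that $\mathcal A$ is likely under $P_1$. Apply Lemma~\ref{lem:aux}(iii) to each stage, with $u=\log(500N)$. Together with part (ii) of the lemma, this defines an event $\mathcal G$ of probability at least $0.99$, on which $\|\theta^*\|\le1$. Since $a_t=(f_t-\ip{z_t}\eta)/\psi$, on $\mathcal G$ we have
\[
J(W_j)\ge\frac{L}{2\psi^2}\ge J\qquad\text{for every }j.
\]
By the Schur complement formula, $\det V_t=\det(dI+\sum_{s\le t}z_sz_s^\top)\,D_t$, where
\[
D_t=d+\min_\beta\Big\{d\|\beta\|^2+\sum_{s\le t}(a_s-\ip{z_s}\beta)^2\Big\}
\]
is non-decreasing in $t$. From the end of the first stage onward, $D_t\ge J(W_1)\ge J$. The choice $\beta=-\eta/\psi$, together with $d\le L\le J$, gives
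\[
D_n\le d+\frac{d/4+6NL}{\psi^2}\le26NJ .
\]
Thus $\Gamma(W_j)\le3L+\log(26N)\le4L$ for $j\ge2$, and so $\mathcal G\subseteq\mathcal A$.

Finally, let $p=P_1(\mathcal A,\ \widehat\psi\ge\psi/2)$. Then
\[
P_0(\mathcal A,\ \widehat\psi\ge\psi/2)\ge p-0.01\qquad\text{and}\qquad P_1(\mathcal G,\ \widehat\psi<\psi/2)\ge0.99-p .
\]
One of these two probabilities is at least $0.49$. In either case, there is a parameter in the unit ball under which, with probability at least $0.49$, the event $\mathcal A$ occurs and the error is at least $\psi/2=\frac14\sqrt{L/J}$.

\subsubsection*{Proof of part (b)}

We now drive the design by auxiliary noise $(\xi_t)$ that is \emph{independent} of $(\epsilon_t)$. Let $\kappa=L^{-1/4}/10\le1$, and put
\[
\theta^*=(\tfrac12,\kappa\eta),\qquad a_t=-2\kappa\ip{z_t}{\mu_{t-1}},\qquad\text{so that}\qquad y_t=\kappa f_t+\epsilon_t .
\]
Given $(\eta,\xi)$, both the parameter and the design are deterministic. Let $P_1$ be the joint law of the sequence $(y_1,\widetilde y_1,y_2,\widetilde y_2,\ldots)$. Note that $a_t$ is a function of $\widetilde y_1,\ldots,\widetilde y_{t-1}$.

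Under $\theta^*=0$, an adaptive policy can imitate this design. After observing $y_t$, it draws $\widetilde y_t$ from the conditional law that $\widetilde y_t$ has under $P_1$, given all earlier terms of the sequence. It then computes $a_{t+1}$ by the same formula as above. Call the resulting law $P_0$. Under $P_0$, each $y_t$ is standard normal given the past, and the conditional laws of the $\widetilde y_t$ are those of $P_1$. Only the responses, therefore, contribute to the chain rule for $\KL(P_1\|P_0)$.

Under $P_1$, knowing the past before $y_t$ is the same as observing $\ip{z_s}\eta+\xi_s$ and $\ip{z_s}\eta+\epsilon_s/\kappa$ for all $s<t$. The posterior precision of $\eta$ thus lies between $H_{t-1}$ and $(1+\kappa^2)H_{t-1}$. Hence $f_t$ is conditionally Gaussian, with a deterministic variance $v_t\in[h_t/(1+\kappa^2),\,h_t]$. Its conditional mean $m_t$ satisfies
\[
\E m_t^2=h_t-v_t\le\kappa^2h_t .
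\]
The conditional law of $y_t$ is $N(\kappa m_t,1+\kappa^2v_t)$. By \eqref{eq:kl} and Lemma~\ref{lem:aux}(iii),
\[
\KL(P_1\|P_0)\le\sum_t\Big(\frac{\kappa^4h_t}2+\frac{\kappa^4h_t^2}4\Big)\le2\kappa^4L=2\times10^{-4}.
\]
The total variation distance is again at most $0.01$. The fourth power of $\kappa$ in this display is the source of the fourth root.

Let $\mathcal G$ be the event, determined by $(\eta,\xi)$, on which the conclusions of Lemma~\ref{lem:aux}(ii) and (iii) hold with $W=[n]$ and $u=\log500$. Its probability is at least $0.99$. On $\mathcal G$ we have
\[
\|\theta^*\|\le1,\qquad\max_t|a_t|\le\tfrac12,\qquad J([n])\ge4\kappa^2\cdot\frac L2=\frac{\sqrt L}{50} .
\]
Coverage for deterministic designs gives $P_1(\mathcal G,\ \frac12\notin\mathcal I)\le\delta$.

Next let $\mathcal H=\{\max_t|a_t|\le1/2\}$. On $\mathcal H$, the imitating policy agrees with its version clipped to $[-1/2,1/2]$. Coverage for the clipped policy gives $P_0(\mathcal H,\ 0\notin\mathcal I)\le\delta$. Since $\mathcal G\subseteq\mathcal H$, it follows that $P_1(\mathcal G,\ 0\notin\mathcal I)\le\delta+0.01$. Combining these bounds,
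\[
P_1\big(\mathcal G,\ |\mathcal I|\ge\tfrac12\big)\ge0.98-2\delta .
\]
Hence some value of $(\eta,\xi)$ in $\mathcal G$ gives $|\mathcal I|\ge1/2$ with conditional probability at least $0.98-2\delta$. For the corresponding deterministic design, $\frac12\ge\frac1{15}L^{1/4}J([n])^{-1/2}$. This completes the proof.

\section{Proofs of the corollaries}

\subsection{Proof of Corollary~\ref{cor:instance}}

By \eqref{eq:upperJ}, each stage of the given design has information at most $J:=6L/\omega^2$. Since $\omega\le1$, we have $J\ge L$. Apply Theorem~\ref{thm:lower}(a) with this value of $J$. The event $\mathcal A$ implies (i) and (ii), and $\frac14\sqrt{L/J}=\omega/(4\sqrt6)\ge\omega/10$.

\subsection{Proof of Corollary~\ref{cor:regular}}

Take $W=(m,n]$ in \eqref{eq:window}. Then $S(W)=V_n-V_m\succeq cV_n$ and $\Gamma(W)\le d\log(1/c)$. The claim follows from Theorem~\ref{thm:path}(b).

\subsection{Proof of Corollary~\ref{cor:consistent}}

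Letting $b\to\infty$ in Lemma~\ref{lem:noise}, we see that there is an almost surely finite $B\ge1$ such that $R_k(\theta^*)\le6B\sqrt{\ell_k}$ at all times and for all $k$. By its definition, $\thetaep_n$ satisfies the same bounds. Lemma~\ref{lem:det}, applied to $(\thetaep_n-\theta^*)/B$, gives $\thetaep_n-\theta^*\in13B\,\K_n$.

For $n\ge t_j$, we have $\K_n\subseteq\K_{t_j}$. By Theorem~\ref{thm:path}(c) and \eqref{eq:count}, it follows that
\[
\|\thetaep_n-\theta^*\|^2\le169B^2\;\frac{\Gamma(W_j)+2d\log(2+2\Gamma_{t_j}/d)+2\log(1/\delta)}{\lambda_{\min}(S(W_j))} .
\]
The right-hand side tends to zero as $j\to\infty$.

\subsection{Proof of Corollary~\ref{cor:regret}}

Work on the event of Theorem~\ref{thm:path}(a), and let $\theta_t\in\C_{t-1}$ be the optimistic parameter in round $t$. The regret in that round is at most $\ip{x_t}{\theta_t-\theta^*}\le13\,\omega_{t-1}(x_t)$. Moreover, $\omega_{t-1}(x_t)\le\|x_t\|\le1$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:path}(d) complete the proof.

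\section{Discussion}

We have described the price of adaptivity as a function of the design. The full logarithm is paid when information about the target trickles in over many epochs, while the Gram matrix grows in other directions. It shrinks to an iterated logarithm when that information is concentrated in a few epochs. When the policy ignores the noise, the data can confirm this only partially, and a fourth root of the logarithm remains.

The results have three limitations. First, our sets are valid in finite samples but conservative. Unlike the intervals of \cite{KDLMW}, they are not asymptotically exact, and they require sub-Gaussian noise with a known scale. Second, Corollary~\ref{cor:instance} compares designs through their controls, their determinant growth and their information in each stage. It does not rule out shorter intervals when more is known, for example that the covariates come from a small finite set. Third, Theorem~\ref{thm:lower}(b) is a worst-case statement over fixed designs. It would be interesting to find the design-by-design form of the fourth-root law, and its exact constant.

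\end{document}
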